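\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cE}{\mathcal{E}}

\title{\large \bf ON EXACT SAMPLING FROM THE REAL MATRIX BINGHAM DISTRIBUTION IN POLYNOMIAL TIME}
\author{Claude}
\date{Autonomous unpublished manuscript}

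\begin{document}
\maketitle

\begin{abstract}
Let $\Gr(k,N)$ be the space of rank $k$ orthogonal projections of $\mathbb{R}^N$ and let $\bA$ be a real symmetric matrix. We prove that the matrix Bingham distribution on $\Gr(k,N)$, with density proportional to $\exp\Tr(\bA\bP)$, can be sampled exactly in expected time polynomial in $N$ and the bit length of $\bA$. In particular, the exponential mechanism for private principal component analysis of real data can be run exactly in polynomial time. We realise the sample as the drift of a matrix Brownian motion, which we simulate as a Doob transform without knowing the drift. For this we express the normalizing constant as a Pfaffian built from one-dimensional integrals and compute it in deterministic polynomial time. The method also gives an exact sampler for the matrix von Mises--Fisher distribution, in time polynomial in the dimension and the norm of the parameter.
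\end{abstract}

\tableofcontents

\section{Introduction}

A uniformly distributed $k$-dimensional subspace of $\mathbb{R}^N$ is easy to generate: one takes the span of $k$ independent Gaussian vectors. The simplest exponential family built on this law is the matrix Bingham distribution, which weights a subspace by the exponential of the trace of a quadratic form on it. It is a standard model in directional statistics \cite{Chikuse}. It is also the output law of the exponential mechanism \cite{McSherryTalwar} for differentially private principal component analysis, introduced by Chaudhuri, Sarwate and Sinha \cite{CSS}.

Sampling from this family is much harder. The Gibbs sampler of Hoff \cite{Hoff}, which is used in \cite{CSS}, and the rejection sampler of Kent, Ganeiber and Mardia \cite{KGM} come with no polynomial bound on the running time when $k$ grows. This matters for privacy, because the guarantee concerns the exact law. Kapralov and Talwar \cite{KT} avoid the difficulty by using a different mechanism, which draws one vector at a time. For $k=1$, Ge, Lee, Lu and Risteski \cite{GLLR} gave an exact sampler whose running time is polynomial in $N$ and the norm of the parameter. For \emph{complex} subspaces, Leake and Vishnoi \cite{LV} computed the normalizing constant in polynomial time, and Leake, McSwiggen and Vishnoi \cite{LMV} gave polynomial-time approximate samplers, in fact on all unitary orbits. These works rest on the Harish-Chandra--Itzykson--Zuber determinant and on the uniform distribution of Gelfand--Tsetlin patterns. Both fail over the reals. To our knowledge no polynomial-time sampler, even an approximate one, was known for real subspaces of arbitrary dimension. Our main result is an exact one.

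Our starting point is an argument of Assiotis \cite{Assiotis}, extending a theorem of Rogers and Pitman \cite{RogersPitman}. He applies Girsanov's theorem to a complex matrix Brownian motion with drift and averages the density over the symmetry group. The result is a Doob transform by an orbital integral, and an evaluation of that integral makes the transition kernel explicit. The point for us is that this kernel does not involve the direction of the drift. We take the drift to be the random projection that we wish to sample, and simulate the motion from its kernel alone. After a polynomial time a large gap opens in the spectrum, and the drift can then be drawn from its conditional law by rejection.

Recovering a random drift in this way goes back to F\"ollmer \cite{Follmer} and to Eldan's stochastic localization \cite{Eldan}, and was made into a sampling method by El Alaoui, Montanari and Sellke \cite{EMS}. What has to be supplied here is a numerically stable evaluation of the real orbital integral, a bound on the time at which the gap opens, and an exact last step. The next three subsections contain the statements.

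\subsection{The matrix Bingham distribution}

Let $1\le k<N$ and let $\sigma$ be the rotation invariant probability measure on $\Gr(k,N)$. For a real symmetric $N\times N$ matrix $\bA$ we define
\begin{align}\label{Bingham}
\mathsf{F}(\bA)=\int e^{\Tr(\bA\bP)}\sigma(d\bP),\qquad \mu_{\bA}(d\bP)=\frac{e^{\Tr(\bA\bP)}}{\mathsf{F}(\bA)}\,\sigma(d\bP).
\end{align}
Our algorithms use fair random bits and their cost is counted in bit operations. For a random matrix $\bP$ we denote by $[\bP]_p$ its randomized rounding to $p$ binary places. This has entries $2^{-p}\lfloor 2^p\bP_{ij}+U_{ij}\rfloor$, where the $U_{ij}$ are uniform on $[0,1]$ and independent of each other and of $\bP$.

\begin{thm}\label{MainThm}
There is a randomized algorithm which, given $k$, a rational symmetric $N\times N$ matrix $\bA$ and $p\ge1$, outputs $[\bP]_p$ where $\bP$ has law exactly $\mu_{\bA}$. Its expected running time is polynomial in $N$, $p$ and the bit length of $\bA$.
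\end{thm}

No condition is placed on the size or the spacing of the eigenvalues of $\bA$.

\begin{cor}
Let $\varepsilon>0$ be rational and let $x_1,\dots,x_n$ be rational points in the unit ball of $\mathbb{R}^N$. The mechanism of \cite{CSS}, which releases $[\bP]_p$ with $\bP\sim\mu_{\bA}$ and $\bA=\frac{\varepsilon}{2}\sum_i x_ix_i^{\top}$, can be run in expected polynomial time. Its output is $\varepsilon$-differentially private with no additive error term.
\end{cor}

\begin{proof}
Replacing one point changes $\Tr(\bA\bP)$, and hence $\log\mathsf{F}(\bA)$, by at most $\varepsilon/2$. So it changes the density of $\mu_{\bA}$ by a factor of at most $e^{\varepsilon}$. The rounding does not use the data.
\end{proof}

\begin{rmk}
Theorem \ref{MainThm} covers the orthogonal Harish-Chandra--Itzykson--Zuber densities $\exp\Tr(\bA\bO\mathbf{C}\bO^{\top})$ in which $\mathbf{C}$ has two distinct eigenvalues, of any multiplicities. We do not solve the case where $\bA$ and $\mathbf{C}$ both have three or more. We have also made no attempt to obtain a practical running time.
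\end{rmk}

\subsection{The orbital integral}

The function $\mathsf{F}$ is the hypergeometric function of matrix argument ${}_1F_1(\frac k2;\frac N2;\bA)$. The standard methods for computing it sum a series over partitions \cite{KoevEdelman} or integrate a differential system of rank $2^N$ \cite{HNTT}. We use the following formula instead.

Suppose that $\bA$ has eigenvalues $a_1>\cdots>a_N$. Put $a_{N+1}=-\infty$ and $I_n=(a_{n+1},a_n)$, and define the $N\times k$ matrix
\begin{align}\label{Periods}
V_{nj}=\int_{I_n}x^{k-j}e^{x}\prod_{l=1}^N|x-a_l|^{-\frac12}\,dx.
\end{align}
For any $N\times k$ matrix $V$ we write
\begin{align}\label{AltSum}
\mathcal{S}(V)=\sum_{\substack{1\le n_1<\cdots<n_k\le N\\ n_m\equiv m\ (\mathrm{mod}\ 2)}}(-1)^{\frac12\sum_m(n_m-m)}\det\left(V_{n_m,j}\right)_{m,j=1}^k.
\end{align}
Up to sign this is a Pfaffian, see Lemma \ref{PfLem}. Let $\Gamma_k(x)=\pi^{k(k-1)/4}\prod_{i=0}^{k-1}\Gamma(x-\frac i2)$.

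\begin{thm}\label{FormulaThm}
With $V$ as in (\ref{Periods}) we have
\begin{align*}
\mathsf{F}(\bA)=\frac{\Gamma_k(N/2)}{\pi^{k/2}\,\Gamma_k(k/2)}\,\mathcal{S}(V).
\end{align*}
\end{thm}

\begin{thm}\label{EvalThm}
There is a deterministic algorithm which, given $k$, any rational symmetric $N\times N$ matrix $\bA$ and $p\ge1$, computes $\log\mathsf{F}(\bA)$ to within $2^{-p}$ in time polynomial in $N$, $p$ and the bit length of $\bA$.
\end{thm}

\begin{rmk}
The proof of Theorem \ref{FormulaThm} begins with a known representation of $\mathsf{F}$ by Fourier inversion, see for example \cite{KPW}. That orthogonally invariant integrals lead to Pfaffians is due to de Bruijn \cite{deBruijn}. Neither fact suffices for Theorem \ref{EvalThm}, because the Fourier integral has cancellations of size exponential in the norm of $\bA$. For $k=N-1$ the sum (\ref{AltSum}) has one term, and we recover the Dixon--Anderson law of the eigenvalues of $\bA$ on a random hyperplane.
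\end{rmk}

\subsection{The matrix von Mises--Fisher distribution}

The other classical family lives on the Stiefel manifold of $N\times k$ real matrices $\bX$ with $\bX^{\top}\bX=\mathbf{I}$. It has density proportional to $\exp\Tr(\bM^{\top}\bX)$ with respect to the invariant measure. Its normalizing constant is the real counterpart of the Br\'ezin--Gross--Witten integral that appears in \cite{Assiotis}. Here our bound is polynomial in the norm of the parameter and not only in its bit length. Throughout, $\|\cdot\|$ is the Frobenius norm.

\begin{thm}\label{FisherThm}
There is a randomized algorithm which, given a rational $N\times k$ matrix $\bM$ with $1\le k\le N$, $N\ge2$, and $p\ge1$, outputs $[\bX]_p$ where $\bX$ has exactly the von Mises--Fisher law with parameter $\bM$. Its expected running time is polynomial in $N$, $p$, $\|\bM\|$ and the bit length of $\bM$.
\end{thm}

\paragraph{Organisation of the paper} Theorems \ref{FormulaThm} and \ref{EvalThm} are proven in Section \ref{SectionIntegral}, Theorem \ref{MainThm} in Section \ref{SectionBingham} and Theorem \ref{FisherThm} in Section \ref{SectionFisher}. The letters $C,c$ denote positive absolute constants.

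\section{The orbital integral proofs}\label{SectionIntegral}

\subsection{A chart and a lower bound}

For a symmetric matrix $\bY$ with eigenvalues $y_1\ge\cdots\ge y_N$ we define
\begin{gather*}
\Sigma_j(\bY)=y_1+\cdots+y_j,\qquad \cE_{\bY}(\bP)=\Sigma_k(\bY)-\Tr(\bY\bP)\ge0,\\
\overline{\mathsf{F}}(\bY)=\int e^{-\cE_{\bY}}d\sigma=e^{-\Sigma_k(\bY)}\mathsf{F}(\bY),\qquad L(\bY)=2N^2\log\big(N(2+\|\bY\|)\big).
\end{gather*}
We work in an ordered eigenbasis of $\bY$. Let $W=(W_{ji})_{k<j\le N,\,1\le i\le k}$ have operator norm less than one, and let $\bP(W)$ be the projection onto the span of the orthonormal columns of $\binom{(I-W^{\top}W)^{1/2}}{W}$.

\begin{lem}\label{ChartLem}
The measure $\sigma$ is the image under $W\mapsto\bP(W)$ of
\begin{align}\label{ChartDensity}
\mathsf{c}\,\det(I-W^{\top}W)^{-\frac12}dW,\qquad \mathsf{c}=\frac{\Gamma_k(N/2)}{\pi^{k(N-k)/2}\,\Gamma_k(k/2)}.
\end{align}
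Moreover, $\cE_{\bY}(\bP(W))=\sum_{i\le k<j}(y_i-y_j)W_{ji}^2$ and $\overline{\mathsf{F}}(\bY)\ge e^{-L(\bY)}$.
\end{lem}

\begin{proof}
Let $\binom{X_1}{X_2}$ be a uniform orthonormal $k$-frame, with $X_1$ square. It is classical that $X_2$ has density (\ref{ChartDensity}), see \cite[Chapter 7]{Eaton}. Write $X_1=Q(I-X_2^{\top}X_2)^{1/2}$. By invariance, $Q$ is Haar distributed on $\mathbb{O}(k)$ and independent of $X_2$. Thus $W=X_2Q^{\top}$ has the same law as $X_2$. Multiplying the frame on the right by $Q^{\top}$ shows that its span is the range of $\bP(W)$.

The diagonal blocks of $\bP(W)$ are $I-W^{\top}W$ and $WW^{\top}$, which gives the formula for $\cE_{\bY}$. For the lower bound we restrict to $|W_{ji}|\le r$, where $r^{-2}=N^2(1+\|\bY\|)$. There $\|W\|\le\frac12$ and $\cE_{\bY}\le1$. Since $\Gamma(x')\ge\Gamma(x)/2$ for $x'\ge x$ in $\frac12\mathbb{N}$, we have $\mathsf{c}\ge2^{-k}\pi^{-k(N-k)/2}$. Hence $\overline{\mathsf{F}}(\bY)\ge e^{-1}2^{-k}r^{N^2/4}\ge e^{-L(\bY)}$.
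\end{proof}

\subsection{The formula}

\begin{proof}[Proof of Theorem \ref{FormulaThm}]
Let $w(z)=\prod_l(z-a_l)^{-1/2}$ on $\mathbb{C}\setminus(-\infty,a_1]$, with principal branches, and fix $s>a_1$. Let $\Xi$ be a real symmetric $k\times k$ matrix with eigenvalues $\xi_m$, and put $z_m=s+\mathrm{i}\xi_m$. Diagonalizing $\bA$ and $\Xi$ gives
\begin{align*}
\int_{\mathbb{R}^{N\times k}}e^{\Tr(G^{\top}\bA G)-\Tr((s+\mathrm{i}\Xi)G^{\top}G)}dG=\pi^{Nk/2}\prod_{m=1}^kw(z_m).
\end{align*}
We pass to polar coordinates $G=XS^{1/2}$, where $X$ is a uniform frame and $S$ is positive definite, see \cite[Section 2.1]{Muirhead}. This shows that the integrable function
\begin{align*}
f(S)=\mathbf{1}_{(S>0)}\,e^{-s\Tr S}(\det S)^{\frac{N-k-1}{2}}\,\mathbb{E}\left[e^{\Tr(SX^{\top}\bA X)}\right]
\end{align*}
satisfies $\int f(S)e^{-\mathrm{i}\Tr(\Xi S)}dS=\Gamma_k(N/2)\prod_mw(z_m)$. It is continuous at $I$, and $f(I)=e^{-sk}\mathsf{F}(\bA)$.

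We invert the Fourier transform at $I$ with the convergence factor $e^{-\epsilon\Tr\Xi^2}$. The inversion constant is $2^{k(k-1)/2}(2\pi)^{-k(k+1)/2}$. On invariant functions $d\Xi$ becomes $\pi^{k^2/2}\Gamma_k(k/2)^{-1}\prod_{m<m'}(\xi_{m'}-\xi_m)d\xi$ on ordered eigenvalues. Therefore
\begin{align}\label{Ordered}
\mathsf{F}(\bA)=\frac{\Gamma_k(N/2)\,\mathrm{i}^{-k(k+1)/2}}{2^k\pi^{k/2}\,\Gamma_k(k/2)}\lim_{\epsilon\to0}\int\prod_{m<m'}(z_{m'}-z_m)\prod_{m=1}^ke^{z_m+\epsilon(z_m-s)^2}w(z_m)\,dz_m,
\end{align}
where $z_1,\dots,z_k$ appear in this order on the upward oriented line $\Re z=s$.

After expanding the first product, (\ref{Ordered}) is a sum of iterated integrals of holomorphic functions. These are computed by taking successive primitives, so the path may be deformed as long as the integrands decay. We first move it to the rays $\arg(z-s)=\pm2\pi/3$, which is allowed because $\Re(z-s)^2\le-|z-s|^2/2$ in the sectors crossed. On these rays $e^z$ decays exponentially and we may set $\epsilon=0$. We then collapse the path onto the cut, the singularities at the $a_l$ being integrable. It now runs from $-\infty$ to $a_1$ below the cut and returns above it.

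Fix points $x_1>\cdots>x_k$ with $x_m\in I_{n_m}$, and sum over the $2^k$ ways of placing them below or above the cut. If $x_m$ is below, it precedes $x_1,\dots,x_{m-1}$ along the path, and $w\,dz=\mathrm{i}^{n_m}|w|dx$. If $x_m$ is above, it follows all of them, which reverses $m-1$ factors of the first product, and $w\,dz=-(-\mathrm{i})^{n_m}|w|dx$. Thus the sum is $\prod_{m<m'}(x_m-x_{m'})\prod_me^{x_m}|w(x_m)|$ multiplied by
\begin{align*}
\prod_{m=1}^k\left[\mathrm{i}^{n_m}+(-1)^m(-\mathrm{i})^{n_m}\right]=\prod_{m=1}^k2\,\mathrm{i}^{n_m}\mathbf{1}_{(n_m\equiv m\ \mathrm{mod}\ 2)}.
\end{align*}
The parity condition forces the weakly increasing sequence $(n_m)$ to be strictly increasing. When it holds, the last product equals $2^k\mathrm{i}^{k(k+1)/2}(-1)^{\sum_m(n_m-m)/2}$. Finally, $\prod_{m<m'}(x_m-x_{m'})=\det(x_m^{k-j})$, so the integral over $I_{n_1}\times\cdots\times I_{n_k}$ is $\det(V_{n_m,j})$.
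\end{proof}

\subsection{Evaluation in polynomial time}

Let $\alpha_n=\sin(\pi n/2)$ and $\beta_n=-\cos(\pi n/2)$ for $n\le N$, and let $\beta_{N+1}=1$. If $k$ is even we put $\widehat{V}=V$. If $k$ is odd we let $\widehat{V}$ be the block diagonal $(N+1)\times(k+1)$ matrix with blocks $V$ and $1$. Let $\Omega$ be the skew-symmetric matrix, indexed by the rows of $\widehat{V}$, with $\Omega_{nn'}=\alpha_n\beta_{n'}$ for $n<n'$.

\begin{lem}\label{PfLem}
For every $N\times k$ matrix $V$ we have $\mathcal{S}(V)^2=\det(\widehat{V}^{\top}\Omega\widehat{V})$.
\end{lem}

\begin{proof}
The minor summation formula \cite{IW} states that $\Pf(\widehat{V}^{\top}\Omega\widehat{V})=\sum_J\Pf(\Omega_J)\det(\widehat{V}_J)$. Here $J=\{n_1<n_2<\cdots\}$ runs over the sets of rows giving a square submatrix $\widehat{V}_J$, and $\Omega_J$ is the principal submatrix on $J$. We have
\begin{align*}
\Pf(\Omega_J)=\alpha_{n_1}\beta_{n_2}\alpha_{n_3}\beta_{n_4}\cdots.
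\end{align*}
This follows by induction on expanding along the first row, since the terms from columns $2l-1$ and $2l$ cancel for $l\ge2$. If $k$ is odd, only sets containing $N+1$ contribute. In both cases the product vanishes unless $n_m\equiv m$ for all $m\le k$. It then agrees with the sign in (\ref{AltSum}), up to a sign depending only on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{EvalThm}]
The eigenvalues of $\bA$ can be approximated in polynomial time, and moving each of them by at most $\eta$ changes $\log\mathsf{F}$ by at most $k\eta$. So we may assume that they are rational, with $|a_l|\le2^b$ and $a_l-a_{l+1}\ge2^{-b}$, where $b$ is polynomial in the input length and $p$. Below, $\poly$ denotes a polynomial in $N$, $b$ and the number of digits required.

Put $U_{nj}=e^{-a_n}V_{nj}$, and let $\delta(x)$ be the distance from $x$ to the nearest $a_l$. The integrand of $U_{nj}$ is bounded by
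\begin{align*}
2^{CNb}(1+a_n-x)^ke^{x-a_n}\left(1+\delta(x)^{-1/2}\right).
\end{align*}
Hence $|U_{nj}|\le2^{\poly}$. Moreover, for a large enough $K=\poly$ we may discard the points with $\delta(x)<2^{-K}$ or $a_n-x>K$. The rest of $I_n$ splits into $O(K)$ rational intervals, each of length at least $2^{-K-1}$ and at most $\min(1,\inf\delta)$, where the infimum is over that interval. Take the disc centred at the midpoint of such an interval, with radius equal to its length. On it the integrand extends holomorphically and is bounded by $2^{\poly}$. So its Taylor series converges on the interval at the rate $2^{-m}$, and integrating $\poly$ terms computes $U_{nj}$ in polynomial time.

The numbers $e^{a_n}$ may have exponentially many digits, so we eliminate them. Let $U_0$ and $V_0$ consist of the first $k$ rows of $U$ and $V$. Then
\begin{align*}
\det U_0=\int_{I_1\times\cdots\times I_k}\prod_{m<m'}(x_m-x_{m'})\prod_me^{x_m-a_m}|w(x_m)|\,dx\ge2^{-\poly},
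\end{align*}
as we see by restricting to $a_m-2^{-b-1}<x_m<a_m$. Thus $U_0^{-1}$ has entries of size at most $2^{\poly}$. The matrix $T=VV_0^{-1}$ has the identity as its first $k$ rows, while
\begin{align*}
T_{nm}=e^{a_n-a_m}\left(UU_0^{-1}\right)_{nm},\qquad m\le k<n.
\end{align*}
Here $e^{a_n-a_m}\le1$, so $T$ is bounded by $2^{\poly}$ and can be approximated in polynomial time. Since $\mathcal{S}(V)=\mathcal{S}(T)\det V_0$, Theorem \ref{FormulaThm} and Lemma \ref{PfLem} give
\begin{align*}
\overline{\mathsf{F}}(\bA)^2=\left[\frac{\Gamma_k(N/2)\det U_0}{\pi^{k/2}\,\Gamma_k(k/2)}\right]^2\det\left(\widehat{T}^{\top}\Omega\widehat{T}\right).
\end{align*}
The right hand side can be computed to any number of digits in polynomial time, and it is at least $2^{-\poly}$ by Lemma \ref{ChartLem}. This yields $\log\mathsf{F}(\bA)=\Sigma_k(\bA)+\log\overline{\mathsf{F}}(\bA)$.
\end{proof}

\section{The matrix Bingham distribution proofs}\label{SectionBingham}

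We first describe the algorithm as if it acted on real numbers, and count bit operations at the end.

\subsection{Brownian motion with a random drift}\label{SectionDrift}

In this subsection only, $\sigma$ is any probability measure on the sphere of radius $R$ in a $d$-dimensional Euclidean space. We define $\mathsf{F}$ and $\mu_{\bA}$ as in (\ref{Bingham}), using the inner product of that space. Note that $\log\mathsf{F}$ is $R$-Lipschitz. For $\Gr(k,N)$ the space is that of symmetric matrices with the trace inner product, so $d=N(N+1)/2$ and $R^2=k$.

Let $\bP\sim\mu_{\bA}$, let $\bB$ be an independent standard Brownian motion started at zero, and put
\begin{align}\label{Process}
\bY_t=\bA+t\bP+\bB_t.
\end{align}
We write $\varphi_t$ for the density of $\bB_t$.

\begin{prop}\label{DoobProp}
The process $(\bY_t;t\ge0)$ is Markov in its own filtration, with transition density
\begin{align}\label{Kernel}
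q_t(\bY,\bY')=e^{-R^2t/2}\,\frac{\mathsf{F}(\bY')}{\mathsf{F}(\bY)}\,\varphi_t(\bY'-\bY).
\end{align}
The conditional law of $\bP$ given $(\bY_s;s\le t)$ is $\mu_{\bY_t}$.
\end{prop}

\begin{proof}
Consider the product of $\sigma$ and Wiener measure started at $\bA$. By Girsanov's theorem, the pair $(\bP,(\bY_s;s\le t))$ has density
\begin{align*}
\frac{e^{\langle\bA,\bP\rangle}}{\mathsf{F}(\bA)}\,e^{\langle\bP,\bY_t-\bA\rangle-R^2t/2}=e^{-R^2t/2}\,\frac{e^{\langle\bY_t,\bP\rangle}}{\mathsf{F}(\bA)}
\end{align*}
with respect to it. This gives the conditional law. Averaging over $\bP$ leaves the density $e^{-R^2t/2}\mathsf{F}(\bY_t)/\mathsf{F}(\bA)$, which is the Doob transform (\ref{Kernel}).
\end{proof}

\begin{rmk}
For $\bA=0$ the law of the eigenvalues of $\bY_t$ does not change if $\bP$ is held fixed. So Theorem \ref{FormulaThm} identifies explicitly the Doob transform that describes the spectrum of real symmetric Brownian motion whose drift is a projection. This is a real counterpart, for such drifts, of the Hermitian formula in \cite{Assiotis}.
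\end{rmk}

A short step of the process can be simulated exactly by rejection. Put $h=1/(R^2(d+1))$ and $h'=1/(R^2d)$.

\begin{lem}\label{StepLem}
Given $\bY$, draw $\bZ$ with density $\varphi_{h'}$ and accept it with probability
\begin{align}\label{Accept}
\exp\left(-\frac12-\frac{R^2\|\bZ\|^2}{2}\right)\frac{\mathsf{F}(\bY+\bZ)}{\mathsf{F}(\bY)}.
\end{align}
Then acceptance has probability at least $1/e$, and given acceptance $\bY+\bZ$ has density $q_h(\bY,\cdot)$.
\end{lem}

\begin{proof}
The number (\ref{Accept}) is at most $\exp(-\frac12(1-R\|\bZ\|)^2)\le1$. Its product with $\varphi_{h'}(\bZ)$ equals $e^{(R^2h-1)/2}(1+1/d)^{-d/2}q_h(\bY,\bY+\bZ)$. The constant in front is at least $1/e$.
\end{proof}

\subsection{The last step}

Write $g(\bY)=y_k-y_{k+1}$. When this gap is large, $\mu_{\bY}$ is nearly Gaussian in the chart of Lemma \ref{ChartLem}. Suppose that $g=g(\bY)\ge4L(\bY)$. Let $\Pi$ be the spectral projection for the $k$ largest eigenvalues, and let $u(\bP)=k-\Tr(\Pi\bP)$. Then $u(\bP(W))=\|W\|^2$ and $\cE_{\bY}\ge gu$. We define
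\begin{align*}
\chi(u)=\min\big(1,(2-4u)_+\big),\qquad m_1=\sqrt2\,\mathsf{c}\prod_{i\le k<j}\left(\frac{\pi}{y_i-y_j}\right)^{\frac12},\qquad m_2=e^{-g/4},
\end{align*}
and consider the following trial.
\begin{itemize}
\item With probability $m_1/(m_1+m_2)$, draw independent centred Gaussians $W_{ji}$ with variances $1/(2(y_i-y_j))$. Accept $\bP(W)$ with probability $\chi(\|W\|^2)\det(I-W^{\top}W)^{-1/2}/\sqrt2$, read as zero if $\|W\|^2\ge\frac12$.
\item Otherwise, draw $\bP$ from $\sigma$ and accept it with probability $(1-\chi(u(\bP)))e^{g/4-\cE_{\bY}(\bP)}$.
\end{itemize}

\begin{lem}\label{LastLem}
The trial accepts with probability at least $1/3$, and an accepted projection has law $\mu_{\bY}$.
\end{lem}

\begin{proof}
Both acceptance probabilities are at most one. For the first, $\det(I-W^{\top}W)\ge1-\|W\|^2\ge\frac12$ where $\chi\ne0$. For the second, $\cE_{\bY}\ge g/4$ where $\chi\neq1$. By Lemma \ref{ChartLem} the two branches produce the measures
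\begin{align*}
\frac{\chi(u)\,e^{-\cE_{\bY}}\sigma}{m_1+m_2}\qquad\textnormal{and}\qquad\frac{(1-\chi(u))\,e^{-\cE_{\bY}}\sigma}{m_1+m_2}.
\end{align*}
Their sum is $\overline{\mathsf{F}}(\bY)\mu_{\bY}/(m_1+m_2)$. The Gaussian matrix satisfies $\mathbb{E}\|W\|^2\le N^2/(8g)\le\frac1{32}$, so $\|W\|^2\le\frac14$ with probability at least $\frac78$. Hence $\overline{\mathsf{F}}(\bY)\ge\frac78m_1/\sqrt2\ge m_1/2$. Also $m_2\le e^{-L(\bY)}\le\overline{\mathsf{F}}(\bY)$ by Lemma \ref{ChartLem}. Thus $m_1+m_2\le3\overline{\mathsf{F}}(\bY)$.
\end{proof}

\subsection{Opening of the gap}

Since $t\bP$ and $\bA$ need not commute, it is not immediate that the drift opens a gap before $t$ is comparable with $\|\bA\|$. The next lemma shows that a time logarithmic in $\|\bA\|$ is enough.

\begin{lem}\label{GapLem}
For $t\ge CL(\bA)$ the process (\ref{Process}) satisfies
\begin{align*}
\mathbb{P}\big(g(\bY_t)<4L(\bY_t)+1\big)\le2e^{-ct}.
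\end{align*}
\end{lem}

\begin{proof}
By Ky Fan's principle, $\Sigma_j$ is the maximum of the trace against projections of rank $j$. In particular it is subadditive, and
\begin{align*}
\Sigma_k(\bA+t\bP)&\ge\Sigma_k(\bA)-\cE_{\bA}(\bP)+kt,\\
\Sigma_{k+1}(\bA+t\bP)&\le\Sigma_{k+1}(\bA)+kt,\\
\Sigma_{k-1}(\bA+t\bP)&\le\Sigma_{k-1}(\bA)+(k-1)t.
\end{align*}
As $g=2\Sigma_k-\Sigma_{k+1}-\Sigma_{k-1}$, these bounds and Weyl's inequality give
\begin{align*}
g(\bY_t)\ge t-2\cE_{\bA}(\bP)-2\|\bB_t\|.
\end{align*}
By Lemma \ref{ChartLem}, $\mathbb{P}(\cE_{\bA}(\bP)>t/8)\le e^{-t/8}/\overline{\mathsf{F}}(\bA)\le e^{L(\bA)-t/8}$. Since $\|\bB_t\|^2/t$ is a $\chi^2_d$ variable and $d\le L(\bA)$, we also have $\mathbb{P}(\|\bB_t\|>t/8)\le e^{-ct}$.

Outside these two events, $g(\bY_t)\ge t/2$ and $\|\bY_t\|\le\|\bA\|+Nt$. The latter gives $L(\bY_t)\le L(\bA)+2N^2\log(1+Nt)$. As $L(\bA)\ge2N^2\log(2N)$, we get $4L(\bY_t)+1\le t/2$ when $C$ is large enough.
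\end{proof}

\subsection{The algorithm and its cost}

\begin{proof}[Proof of Theorem \ref{MainThm}]
The algorithm starts from $\bY=\bA$ and proceeds as follows.
\begin{enumerate}
\item With probability $\min(1,(g(\bY)-4L(\bY))_+)$ go to step 3.
\item Repeat the trial of Lemma \ref{StepLem} until it accepts, replace $\bY$ by $\bY+\bZ$, and return to step 1.
\item Repeat the trial of Lemma \ref{LastLem} until it accepts, and output the rounding of the accepted projection.
\end{enumerate}
The successive values of $\bY$ have the law of $(\bY_{jh};j\ge0)$, stopped at a randomized stopping time $\tau$. By Lemma \ref{GapLem}, $\tau$ has an exponential tail beyond $CL(\bA)$. Apply Proposition \ref{DoobProp} on each event $\{\tau=jh\}$ and sum over $j$. This gives $\mathbb{E}[\mu_{\bY_\tau}]=\mu_{\bA}$, so the accepted projection has law $\mu_{\bA}$.

Given the past, each trial succeeds with probability at least $1/3$. The expected number of trials is therefore $O(L(\bA)/h)=O(kN^4\log(N(2+\|\bA\|)))$. Likewise, if $Q$ is the total number of scalar random variables drawn and $\ell\ge N$ is the input length, every moment of $Q$ is bounded by a polynomial in $\ell$.

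To pass to bit operations we use the standard device of revealing the binary digits of uniform variables only when they are needed, see for example \cite{Karney}. Gaussians are obtained by inverting the normal distribution function. A sample from $\sigma$ is obtained as $\bG(\bG^{\top}\bG)^{-1}\bG^{\top}$, with $\bG$ a Gaussian $N\times k$ matrix. Every branching compares a fresh uniform $U$ with a number $\alpha$ determined by earlier variables. It is decided correctly once both are known to within $|U-\alpha|/3$. Let $D$ be the largest of $1$ and the following quantities over the whole run:
\begin{itemize}
\item the squares of the standard Gaussians drawn;
\item the numbers $-\log|U-\alpha|$ and $-\log\operatorname{dist}(2^p\bP_{ij}+U_{ij},\mathbb{Z})$;
\item minus the logarithm of the least singular value of each matrix $\bG$ used to sample from $\sigma$.
\end{itemize}
Given the past, each of these exceeds $x$ with probability at most $N^Ce^{-cx}$. Hence $\mathbb{P}(D>x)\le N^C\mathbb{E}[Q]e^{-cx}$, and the moments of $D$ are also polynomially bounded. It remains to check that each $\alpha$, and the accepted projection, can be computed to $q$ digits in time polynomial in $\ell,Q,D,q$.

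This holds for each Gaussian, and so for $\bY$, which is $\bA$ plus a sum of scaled Gaussians. The functions $\log\mathsf{F}$, $g$, $L$ and the eigenvalues are Lipschitz in $\bY$, with constants polynomial in $N$. Together with Theorem \ref{EvalThm}, this covers steps 1 and 2.

In step 3 we must avoid individual eigenvectors, which are not stable. Recall that a Lipschitz function of a symmetric matrix is Lipschitz in the Frobenius norm with the same constant. For the elementary functions used here it can be approximated in polynomial time. Since $g\ge1$, the projection $\Pi$ is such a function of $\bY$. Let $\mathcal{G}$ be the symmetric operator $\mathbf{W}\mapsto\mathbf{W}\bY-\bY\mathbf{W}$ on $N\times N$ matrices. On matrices with $\mathbf{W}=(\mathbf{I}-\Pi)\mathbf{W}\Pi$ its eigenvalues are the $y_i-y_j$, $i\le k<j$. So, with $\bG'$ a standard Gaussian $N\times N$ matrix, the Gaussian branch is realised by
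\begin{align*}
\mathbf{W}=\big(2\max(\mathcal{G},1)\big)^{-\frac12}\big[(\mathbf{I}-\Pi)\bG'\Pi\big],\qquad \bX=\Pi(\mathbf{I}-\mathbf{W}^{\top}\mathbf{W})^{\frac12}+\mathbf{W},
\end{align*}
and $\bP(W)=\bX\bX^{\top}$. The square root is needed only when $\|\mathbf{W}\|^2\le\frac12$. Finally, $\log m_1$, $\log m_2$ and the two acceptance probabilities are elementary functions of these quantities. Their Lipschitz constants are at most exponential in a polynomial of $\ell,Q,D$. This completes the proof.
\end{proof}

\section{Further results: the von Mises--Fisher distribution}\label{SectionFisher}

Adding zero columns to $\bM$ and discarding the last $N-k$ columns of the sample reduces Theorem \ref{FisherThm} to the case $k=N$. So in this section $\sigma$ is Haar measure on $\mathbb{O}(N)$, and Section \ref{SectionDrift} applies with $d=N^2$ and $R^2=N$. We need a new evaluation of $\mathsf{F}$ and a new chart.

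\subsection{The normalizing constant}

Let $C_\kappa$ be the zonal polynomials and let $(x)_\kappa=\prod_i(x-\frac{i-1}2)_{\kappa_i}$. By \cite[Section 7.4]{Muirhead},
\begin{align}\label{Series}
\mathsf{F}(\bY)=\int e^{\Tr(\bY^{\top}\bO)}\sigma(d\bO)=\sum_{m\ge0}\ \sum_{|\kappa|=m}\frac{C_\kappa(\bS)}{(N/2)_\kappa\,m!},\qquad \bS=\tfrac14\bY^{\top}\bY.
\end{align}
The next proof uses the Selberg-type representation of hypergeometric functions, see Kaneko \cite{Kaneko}, followed by interpolation in the parameters.

\begin{prop}\label{FisherEval}
For rational $\bY$, the number $\log\mathsf{F}(\bY)$ can be computed to within $2^{-p}$ in time polynomial in $N$, $p$, $\|\bY\|$ and the bit length of $\bY$.
\end{prop}

\begin{proof}
The $m$th term of (\ref{Series}) is $\int\Tr(\bY^{\top}\bO)^{2m}d\sigma/(2m)!$, which lies between $0$ and $(\sqrt N\|\bY\|)^{2m}/(2m)!$. Since $\mathsf{F}\ge1$, it suffices to compute the $m$th term exactly, in time polynomial in $m$ and the input length. Define
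\begin{align*}
\Phi_m(\alpha,\beta,\gamma)=\sum_{|\kappa|=m}\frac{(\alpha)_\kappa(\beta)_\kappa}{(\gamma)_\kappa}\frac{C_\kappa(\bS)}{m!},\qquad f(x)=\det(\mathbf{I}-x\bS)^{-\frac12}.
\end{align*}
Take an even integer $n\ge N$ and integers $r,s\ge0$, and put
\begin{align}\label{Parameters}
\alpha=\frac n2,\qquad\beta=r+\frac{n+1}2,\qquad\gamma=r+s+n+1.
\end{align}
Let $x\in[0,1]^n$ have density proportional to $\prod_{l<l'}|x_l-x_{l'}|\prod_lx_l^r(1-x_l)^s$. We use the Cauchy identity \cite[Chapter VI.10]{Macdonald} and the matrix beta integral \cite[Section 7.2]{Muirhead}:
\begin{align*}
\prod_{l=1}^nf(zx_l)=\sum_\kappa z^{|\kappa|}(n/2)_\kappa\frac{C_\kappa(\bS)C_\kappa(x)}{|\kappa|!\,C_\kappa(1^n)},\qquad\mathbb{E}\left[\frac{C_\kappa(x)}{C_\kappa(1^n)}\right]=\frac{(\beta)_\kappa}{(\gamma)_\kappa}.
\end{align*}
Together with de Bruijn's formula \cite{deBruijn} they give, as power series in $z$,
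\begin{align*}
\sum_mz^m\Phi_m(\alpha,\beta,\gamma)=\mathbb{E}\prod_{l=1}^nf(zx_l)=\frac{\Pf\Lambda(z)}{\Pf\Lambda(0)}=\left(\frac{\det\Lambda(z)}{\det\Lambda(0)}\right)^{\frac12},
\end{align*}
where, for $0\le i,j<n$,
\begin{align*}
\Lambda_{ij}(z)=\int_0^1\!\!\int_0^1\operatorname{sgn}(y-x)\,x^{i+r}y^{j+r}(1-x)^s(1-y)^sf(zx)f(zy)\,dx\,dy.
\end{align*}
The Taylor coefficients of $\Lambda_{ij}$ are integrals of rational polynomials over two triangles. Hence $\Phi_m$ can be computed exactly at the point (\ref{Parameters}), in time polynomial in $m,n,r,s$ and the input length.

Only partitions with at most $N$ parts contribute to $\Phi_m$. So $\Phi_m\prod_{i=1}^N(\gamma-\frac{i-1}2)_m$ is a polynomial in $(\alpha,\beta,\gamma)$ of total degree at most $(N+1)m$. The change of variables (\ref{Parameters}) is affine and invertible. We can therefore recover this polynomial by interpolation on a grid with $(N+1)m+1$ values of each of $n,r,s$. Take its coefficient of $\alpha^m\beta^m$, set $\gamma=N/2$, and divide by $\prod_i(\frac{N-i+1}2)_m\ne0$. The result is the $m$th term of (\ref{Series}).
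\end{proof}

\subsection{The sampler}

\begin{proof}[Proof of Theorem \ref{FisherThm}]
Write the polar decomposition $\bY=\mathbf{Q}\mathbf{R}$, and let $s_1,\dots,s_N$ be the eigenvalues of $\mathbf{R}$. A sample from $\mu_{\bY}$ is $\mathbf{Q}$ times a sample from $\mu_{\mathbf{R}}$. We keep the function $L$ and now put
\begin{align*}
g=\min_is_i,\qquad\cE(\bO)=\Tr\big(\mathbf{R}(\mathbf{I}-\bO)\big),\qquad u(\bO)=\tfrac12\Tr(\mathbf{I}-\bO),\qquad\overline{\mathsf{F}}=\int e^{-\cE}d\sigma.
\end{align*}
The symmetric part of $\mathbf{I}-\bO$ is positive semidefinite, so $\cE\ge2gu$.

For a skew-symmetric $K$ of operator norm less than one, let $\bO(K)=((I+K^2)^{1/2}+K)^2$. If $K$ has eigenvalues $\pm\mathrm{i}\sin(\phi_l/2)$, then $\bO(K)$ has eigenvalues $e^{\pm\mathrm{i}\phi_l}$. This parametrizes the orthogonal matrices without the eigenvalue $-1$, which include all those with $u<1$. The symmetric part of $\bO(K)$ is $I+2K^2$. Thus, in an eigenbasis of $\mathbf{R}$,
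\begin{align*}
u=\|K\|^2,\qquad\cE=2\sum_{i<j}(s_i+s_j)K_{ij}^2.
\end{align*}
Compare Weyl's integration formulae for the group and for its Lie algebra. With $\kappa_l=\sin(\phi_l/2)$, the Weyl densities are proportional, and $d\phi_l=2(1-\kappa_l^2)^{-1/2}d\kappa_l$. So in this chart $\sigma$ has density
\begin{align*}
\mathsf{c}\,\det(I+K^2)^{-\frac14},\qquad\mathsf{c}=2^{N(N-1)/2}\prod_{j=1}^N\frac{\Gamma(j/2)}{2\pi^{j/2}}.
\end{align*}
The constant follows from $\bO(K)=I+2K+O(\|K\|^2)$ and the volume of $\mathbb{O}(N)$. We have $\mathsf{c}\ge2^{-N}(2/\pi)^{N(N-1)/2}$. Restricting to $|K_{ij}|\le r$, with $r$ as in Lemma \ref{ChartLem}, gives $\overline{\mathsf{F}}\ge e^{-2}2^{-N}r^{N^2/2}\ge e^{-L(\bY)}$.

Suppose that $g\ge4L(\bY)$. We run the trial of Lemma \ref{LastLem} with $K$ in place of $W$. The variances are now $1/(4(s_i+s_j))$, the determinant factor is $\det(I+K^2)^{-1/4}$, and
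\begin{align*}
m_1=\sqrt2\,\mathsf{c}\prod_{i<j}\left(\frac{\pi}{2(s_i+s_j)}\right)^{\frac12}.
\end{align*}
Again $\mathbb{E}\|K\|^2\le N^2/(8g)$, and the determinant factor lies in $[1,\sqrt2]$ when $\|K\|^2\le\frac12$. So the proof of that lemma applies unchanged.

For $\bY_t=\bM+t\bO+\bB_t$ we have $g(\bY_t)\ge t-\|\bM\|-\|\bB_t\|$. Hence the conclusion of Lemma \ref{GapLem} holds for $t\ge C(L(\bM)+\|\bM\|)$. We now use the algorithm of Theorem \ref{MainThm}, with Proposition \ref{FisherEval} in place of Theorem \ref{EvalThm}. Throughout the run $\|\bY\|\le\|\bM\|+CQ\sqrt D$, so each evaluation has polynomial cost. In the last step, $\mathbf{Q}$ and $\mathbf{R}$ depend stably on $\bY$ because $g\ge1$. The Gaussian $K$ is obtained by applying an inverse square root of $K\mapsto\mathbf{R}K+K\mathbf{R}$, and a Haar sample is the polar factor of a Gaussian matrix. The count of bit operations is then the same as before.
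\end{proof}

\end{document}
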